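\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=2cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{A short proof of the discretization bound for the Langevin
algorithm in the non-smooth log-concave case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lehec's bound on the Wasserstein distance between
the projected Langevin algorithm and the reflected Langevin diffusion, for a
convex Lipschitz potential on an arbitrary convex set. The error created at
the boundary is expressed through future increments of the diffusion, which
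the Markov property controls. As a result neither a maximal inequality nor a
second moment of the local time is needed, and the logarithmic term
disappears from the bound.
\textit{MS Classification:} 65C05 (60H10, 65C30, 52A23)
\end{abstract}

\section{Introduction}

\paragraph{Setting.}
Let $K\subset\R^n$ be a closed convex set with non empty interior, and let
$\mu(dx)=\mathbf 1_K(x)\,\e^{-\phi(x)}\,dx$ be a probability measure whose
potential $\phi$ is convex. No smoothness is required of $\phi$ or of $K$,
and $\nabla\phi$ denotes a subgradient. The measure $\mu$ is stationary for
the reflected Langevin diffusion
\begin{equation}\label{eq:diff}
dX_t=dB_t-\frac12\nabla\phi(X_t)\,dt-d\Phi_t ,
\end{equation}
in which $(B_t)$ is a standard Brownian motion and the term $d\Phi_t$,
described in Section~\ref{sec:diffusion}, keeps the process in $K$. To sample
from $\mu$ one runs the projected Langevin algorithm of Bubeck, Eldan and
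Lehec~\cite{BEL}:
\begin{equation}\label{eq:alg}
x_{k+1}=\mathcal P\left(x_k+\xi_{k+1}-\frac\eta2\nabla\phi(x_k)\right).
\end{equation}
Here $\eta>0$ is the time step, the $\xi_k$ are independent with law
$\mathcal N(0,\eta\,\mathrm{Id})$, and $\mathcal P$ is the nearest point map
onto $K$. We want to know how far $x_k$ is from $X_{k\eta}$. For random
vectors $X,Y$ we let $W_2^2(X,Y)$ be the infimum of $\E[|X'-Y'|^2]$ over all
couplings $(X',Y')$ of their laws.
\medskip

\paragraph{Main result.}
Two parameters describe the starting point $x_0\in K$:
\begin{equation}\label{eq:sigmar}
r_0=d(x_0,\partial K)\quad\text{and}\quad
\sigma_0=\frac1n\Big(\phi(x_0)-\inf_K\phi\Big).
\end{equation}

\begin{thm}\label{thm:main}
Let $\phi$ be convex and $L$-Lipschitz on $K$, and let $\eta L^2\le n$.
If~\eqref{eq:diff} and~\eqref{eq:alg} both start from $x_0$, then for all
$k\geq1$
\begin{equation}\label{eq:main}
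\frac1n W_2^2(X_{k\eta},x_k)\le A\,k\,\eta^{3/2},
\qquad\text{where}\quad
A=3\,\frac{(1+\sigma_0)\,n^{1/2}}{r_0}+\frac76\,\frac L{n^{1/2}} .
\end{equation}
\end{thm}

\begin{rem}
The main theorem of Lehec~\cite[Theorem~1]{lehec} is the same inequality with
\[
(2\e^{1/2}+1)\,\frac{(1+\sigma_0)(n+2\log k)^{1/2}}{r_0}
+\frac76\,\frac L{n^{1/2}}
\]
in place of $A$. Since $3<2\e^{1/2}+1$, Theorem~\ref{thm:main} implies it,
constants included. The case $K=\R^n$ is allowed: then $r_0=+\infty$ and the
first term of $A$ is zero.
\end{rem}

The bounds on $W_2(x_k,\mu)$ in~\cite{lehec} combine this inequality with the
rate of convergence of the diffusion to $\mu$, so the smaller constant can be
used there as well.

Let us explain where the simplification comes from. In~\cite{lehec} the
reflection $d\Phi_u$ is tested against the iterate that \emph{precedes} time
$u$. The resulting error is an integral of \emph{past} Brownian increments
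against $d\Phi_u$. These are the very increments that brought the process to
the boundary, so the two factors are correlated. Separating them takes a
martingale identity, a bound on the largest of $k$ Gaussian vectors, a bound
on the second moment of the local time through It\^o's isometry, and the
Cauchy--Schwarz inequality along the whole trajectory.

We test $d\Phi_u$ against the iterate that \emph{follows} time $u$. The error
of the step ending at time $t$ is then an integral of the \emph{future}
increment $|X_t-X_u|$ against the local time at $u$. Whatever happened up to
time $u$, this increment has conditional mean at most $2\sqrt{n\eta}$. One
conditioning thus replaces the four steps above. The bound on the increment
and the bound on the mean local time both come from a single application of
It\^o's formula.
\medskip

\paragraph{Related works.}
The closest works are~\cite{lehec} and~\cite{BEL}, and we borrow from both.
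The estimate of the mean local time by It\^o's formula is due to~\cite{BEL}
and appears in the present form in the proof of~\cite[Lemma~6]{lehec}. The
coupling and the treatment of the drift by monotonicity are those
of~\cite{lehec}. These computations are reproduced in full below. Our
contribution is the treatment of the boundary, namely~\eqref{eq:key}
and~\eqref{eq:boundary}, which we have not found in the literature. Its tools
are classical. Pairing the error equation with the error at the end of the
step is the usual device for implicit schemes, and the conditioning is an
instance of optional projection~\cite[Chapter~VI]{DelM}.

Projection schemes for reflected equations with Lipschitz coefficients in
convex domains were studied earlier by Pettersson~\cite{pettersson} and
S\l omi\'nski~\cite{slominski}, building on Tanaka~\cite{tanaka}. They obtain
a mean square error of order $(\eta\log(1/\eta))^{1/2}$, the logarithm coming
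from the modulus of continuity of Brownian motion. The recent analysis of Tu,
Wang, Wang, Zhang and Zhu~\cite{TWWZZ} also relies on that modulus and on
second moments of the local time. A logarithm is likewise present in the
bounds of Ni, Wang, Wang and Zhu~\cite{NWWZ} for smooth non-convex domains.

Eisenmann, Kov\'acs, Kruse and Larsson~\cite{EKKL} obtain the mean square
order $\eta^{1/2}$, with no logarithm, for the backward Euler scheme with a
monotone drift. They adapt a method of Nochetto, Savar\'e and
Verdi~\cite{NSV}, under a growth condition on the drift that rules out
reflection. Finally, Durmus, Majewski and Miasojedow~\cite{DMM} handle convex
Lipschitz potentials on $\R^n$ by methods of convex optimization. Their bounds
concern an average of the laws of the iterates, not the last iterate.

\section{The Langevin diffusion with reflection}\label{sec:diffusion}

We use the conventions of~\cite{lehec}. The function $\phi$ is finite and
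convex on $\R^n$, and $\nabla\phi(x)$ is its subgradient of least norm at $x$.
By convexity
\begin{equation}\label{eq:convex}
\langle z-x,\nabla\phi(x)\rangle\le\phi(z)-\phi(x)
\quad\text{and}\quad
\langle x-z,\nabla\phi(x)-\nabla\phi(z)\rangle\ge0
\end{equation}
for all $x,z$. The Lipschitz hypothesis gives $|\nabla\phi|\le L$ on $K$ (at a
boundary point, take a limit of subgradients at interior points). Also
$\sigma_0$ is finite for every $x_0\in K$, because log-concave probability
densities are bounded.

Let $(\mathcal F_t)$ be the completed filtration of $(B_t)$. A solution
of~\eqref{eq:diff} is a continuous adapted process $(X_t)$ with values in $K$,
together with $\Phi_t=\int_0^t\nu_u\,d\ell_u$. The \emph{local time}
$(\ell_t)$ is continuous, adapted, non decreasing and starts from $0$, and for
$d\ell$-almost every $u$ the vector $\nu_u$ is an outer unit normal to $K$ at
$X_u$:
\begin{equation}\label{eq:normal}
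|\nu_u|=1\quad\text{and}\quad
\langle z,\nu_u\rangle\le\langle X_u,\nu_u\rangle\quad\text{for all }z\in K.
\end{equation}
This is a pathwise property, so $z$ may be any random point of $K$, even one
that depends on the future. If $K=\R^n$ then $\ell=0$, and we read $r_0\ell$
as $0$.

For each starting point in $K$ there is a unique solution, and it is a Markov
process: given $\mathcal F_u$, the process $(X_{u+v})_{v\ge0}$ is distributed
as the solution started from $X_u$. This is due to Tanaka~\cite{tanaka} when
$\nabla\phi$ is Lipschitz; for the present case see~\cite{cepa}
and~\cite[Section~2]{lehec}. This well-posedness, which the statement of the
theorem presupposes, is all that we quote about the diffusion.

\section{Discretization of the diffusion}

The proof of Theorem~\ref{thm:main} needs one lemma. Note that its second
bound does not depend on the starting point.

\begin{lem}\label{lem:ito}
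Let the diffusion start from any point $x_0\in K$. For all $t\geq0$,
\[
2r_0\,\E[\ell_t]\le n(1+\sigma_0)\,t
\qquad\text{and}\qquad
\E[\,|X_t-x_0|\,]\le\sqrt{nt}+Lt .
\]
\end{lem}

\begin{proof}
Taking $z=x_0+r_0\nu_u$ in~\eqref{eq:normal} gives
$\langle X_u-x_0,\nu_u\rangle\ge r_0$. By It\^o's formula
and~\eqref{eq:convex},
\[
|X_t-x_0|^2+2r_0\ell_t\le nt+\int_0^t\big(\phi(x_0)-\phi(X_u)\big)\,du+M_t ,
\]
where $M_t=2\int_0^t\langle X_u-x_0,dB_u\rangle$. The difference
$\phi(x_0)-\phi(X_u)$ is at most $n\sigma_0$. Hence the local martingale $M$
is bounded below on bounded time intervals, so $\E[M_t]\le0$, and
\[
\E[\,|X_t-x_0|^2\,]+2r_0\,\E[\ell_t]\le n(1+\sigma_0)\,t .
\]
This proves the first claim and shows that
$m=\sup_{u\le t}\E[\,|X_u-x_0|^2\,]^{1/2}$ is finite. Bounding the same
difference by $L|X_u-x_0|$ instead, we get $m^2\le nt+Ltm$, and thus
$m\le\sqrt{nt}+Lt$.
\end{proof}

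\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $r_0>0$. Take $\xi_{i+1}=B_{(i+1)\eta}-B_{i\eta}$ and let
$D_i=X_{i\eta}-x_i$. Fix $i$, and write $s=i\eta$, $t=(i+1)\eta$,
$g=\nabla\phi(x_i)$ and $h_u=\nabla\phi(X_u)-g$. For $u\in[s,t]$ set
\begin{equation}\label{eq:Y}
Y_u=D_i-\frac12\int_s^u h_v\,dv
=(X_u-x_i)-(B_u-B_s)+\frac{u-s}2\,g+(\Phi_u-\Phi_s) ,
\end{equation}
the second equality being~\eqref{eq:diff}.

Let $y=x_i+\xi_{i+1}-\frac\eta2g$. Since $x_{i+1}=\mathcal P(y)$ and
$X_t\in K$, we have $\langle D_{i+1},y-x_{i+1}\rangle\le0$. Also
$X_t-y=Y_t-(\Phi_t-\Phi_s)$ by~\eqref{eq:Y}. Therefore
\[
|D_{i+1}|^2\le\langle D_{i+1},X_t-y\rangle
=\langle D_{i+1},Y_t\rangle+\int_s^t\langle x_{i+1}-X_t,\nu_u\rangle\,d\ell_u .
\]
By~\eqref{eq:normal} with $z=x_{i+1}$, the integrand is at most
$\langle X_u-X_t,\nu_u\rangle\le|X_t-X_u|$. As
$2\langle D_{i+1},Y_t\rangle\le|D_{i+1}|^2+|Y_t|^2$, we obtain
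\begin{equation}\label{eq:key}
|D_{i+1}|^2\le|Y_t|^2+2\int_s^t|X_t-X_u|\,d\ell_u .
\end{equation}
We bound the expectation of each term, using the hypothesis in the form
$L\eta\le\sqrt{n\eta}$.

\emph{The boundary term.} By the Markov property and Lemma~\ref{lem:ito},
$\E[\,|X_t-X_u|\mid\mathcal F_u]\le2\sqrt{n\eta}$ for every $u\in[s,t]$. Hence
\begin{equation}\label{eq:boundary}
\E\left[\int_s^t|X_t-X_u|\,d\ell_u\right]\le2\sqrt{n\eta}\;\E[\ell_t-\ell_s] .
\end{equation}
Indeed, for a Riemann sum $\sum_j|X_t-X_{u_j}|\,(\ell_{u_j}-\ell_{u_{j-1}})$
this follows by conditioning the $j$-th term on $\mathcal F_{u_j}$. These sums
converge to the integral because $X$ is continuous, and Fatou's lemma applies.

\emph{The drift term.} We have $\langle X_u-x_i,h_u\rangle\ge0$
by~\eqref{eq:convex}, and $|h_u|\le2L$. So by~\eqref{eq:Y}, for almost every
$u\in[s,t]$,
\[
\frac d{du}|Y_u|^2=-\langle Y_u,h_u\rangle
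\le\langle B_u-B_s,h_u\rangle+L^2(u-s)+2L(\ell_t-\ell_s) .
\]
Since $g$ is independent of $B_u-B_s$, the first term on the right has
expectation $\E[\langle B_u-B_s,\nabla\phi(X_u)\rangle]\le L\sqrt{n(u-s)}$.
Integrating from $s$ to $t$ gives
\begin{equation}\label{eq:drift}
\E[\,|Y_t|^2\,]\le\E[\,|D_i|^2\,]+\frac23L\,n^{1/2}\eta^{3/2}
+\frac12L^2\eta^2+2L\eta\;\E[\ell_t-\ell_s] .
\end{equation}

Inserting~\eqref{eq:boundary} and~\eqref{eq:drift} in~\eqref{eq:key}, we find
\[
\E[\,|D_{i+1}|^2\,]\le\E[\,|D_i|^2\,]+\frac76L\,n^{1/2}\eta^{3/2}
+6\sqrt{n\eta}\;\E[\ell_{(i+1)\eta}-\ell_{i\eta}] .
\]
Sum over $i<k$. Since $D_0=0$, the first bound of Lemma~\ref{lem:ito} yields
\[
W_2^2(X_{k\eta},x_k)\le\E[\,|D_k|^2\,]
\le\frac76L\,n^{1/2}k\eta^{3/2}
+6\sqrt{n\eta}\;\frac{n(1+\sigma_0)\,k\eta}{2r_0}
=n\,A\,k\,\eta^{3/2} . \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEL}
S.~Bubeck, R.~Eldan and J.~Lehec,
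Sampling from a log-concave distribution with projected Langevin Monte Carlo,
\emph{Discrete Comput. Geom.} 59 (2018), 757--783.

\bibitem{cepa}
E.~C\'epa,
Probl\`eme de Skorohod multivoque,
\emph{Ann. Probab.} 26 (1998), 500--532.

\bibitem{DelM}
C.~Dellacherie and P.-A.~Meyer,
\emph{Probabilities and Potential B}, North-Holland, 1982.

\bibitem{DMM}
A.~Durmus, S.~Majewski and B.~Miasojedow,
Analysis of Langevin Monte Carlo via convex optimization,
\emph{J. Mach. Learn. Res.} 20 (2019), paper no.~73.

\bibitem{EKKL}
M.~Eisenmann, M.~Kov\'acs, R.~Kruse and S.~Larsson,
Error estimates of the backward Euler--Maruyama method for multi-valued
stochastic differential equations, arXiv:1906.11538.

\bibitem{lehec}
J.~Lehec,
The Langevin Monte Carlo algorithm in the non-smooth log-concave case,
\emph{Ann. Appl. Probab.} 33 (2023). Numbering as in arXiv:2101.10695.

\bibitem{NWWZ}
B.~Ni, X.~Wang, Y.~Wang and L.~Zhu,
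Projected stochastic gradient Langevin dynamics for constrained sampling on
non-convex domains, arXiv:2612.11298.

\bibitem{NSV}
R.~H.~Nochetto, G.~Savar\'e and C.~Verdi,
A posteriori error estimates for variable time-step discretizations of
nonlinear evolution equations,
\emph{Comm. Pure Appl. Math.} 53 (2000), 525--589.

\bibitem{pettersson}
R.~Pettersson,
Approximations for stochastic differential equations with reflecting convex
boundaries, \emph{Stochastic Process. Appl.} 59 (1995), 295--308.

\bibitem{slominski}
L.~S\l omi\'nski,
Euler's approximations of solutions of SDEs with reflecting boundary,
\emph{Stochastic Process. Appl.} 94 (2001), 317--337.

\bibitem{tanaka}
H.~Tanaka,
Stochastic differential equations with reflecting boundary condition in convex
regions, \emph{Hiroshima Math. J.} 9 (1979), 163--177.

\bibitem{TWWZZ}
C.~Tu, X.~Wang, Y.~Wang, X.~Zhang and L.~Zhu,
Reflected anchored Langevin algorithms, arXiv:2610.09522.

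\end{thebibliography}

\end{document}
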